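# Shifted nonlocal Kundu type equations: Bounded $N$-soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two shifted nonlocal evolution equations that arise from the coupled Kundu type system, for every real value of its parameter $\beta$ and every non-real time coefficient $a$. We give a necessary and sufficient condition for an $N$-soliton solution to be bounded on the whole $(x,t)$-plane, and show that bounded solutions are smooth and exponentially localized. The space-time reversal equation has bounded $N$-soliton solutions for every $N$, with arbitrarily prescribed velocities. The complex time reversal equation has a bounded $N$-soliton solution with $N$ distinct velocities if and only if $N$ is even. The shifted nonlocal Chen-Lee-Liu, Gerdjikov-Ivanov, and Kaup-Newell equations are particular cases.

## 1. Introduction

Let $a\in\mathbb C\setminus\{0\}$ and $\beta\in\mathbb R$. The coupled Kundu type system [1], [2] reads

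$$
\begin{aligned}
&aq_t-iq_{xx}+(4\beta+1)q^2r_x+4\beta qq_xr-\tfrac i2(1+2\beta)(4\beta+1)q^3r^2=0,\\
&ar_t+ir_{xx}+(4\beta+1)r^2q_x+4\beta rr_xq+\tfrac i2(1+2\beta)(4\beta+1)q^2r^3=0.
\end{aligned}\tag{1}
$$

The values $\beta=-\frac14,0,-\frac12$ give the Chen-Lee-Liu (CLL), Gerdjikov-Ivanov (GI), and Kaup-Newell (KN) systems. For real $a$ the system is dispersive. For imaginary $a$ it couples a forward and a backward heat equation, and the KN case then occurs in macroscopic fluctuation theory [3].

Nonlocal reductions and their shifted versions are due to Ablowitz and Musslimani [4], [5]. Pekcan [6] showed that (1) admits the reductions

$$r(x,t)=\rho\,q(x_0-x,t_0-t),\tag{ST}$$

$$r(x,t)=\rho\,\bar q(x,t_0-t),\qquad a=-\bar a,\tag{T}$$

where $\rho\ne0$, $x_0$, $t_0$ are real. Inserting them into the first equation of (1) gives the shifted nonlocal *space-time reversal* and *complex time reversal* equations. One- and two-soliton solutions of both were found in [6] for the three values of $\beta$ above. Every example with non-real $a$ in that paper is unbounded (see Remark 4.2), and (T) is available only for such $a$.

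Multi-soliton formulas are known in considerable generality. Kakei, Sasa, and Satsuma [2] solved the unreduced system for all $\beta$ by double Wronskians; see also [7], [8]. Nonlocal CLL, GI, and KN equations were treated in [9], shifted nonlocal nonlinear Schrödinger (NLS) and mKdV equations in [10], [11], and a shifted derivative NLS equation on a nonzero background in [12].

Boundedness is a separate matter, since nonlocal multi-solitons can collapse even when one-solitons do not [13]. Sufficient conditions valid for all $N$ were given by Zhou [14] for a space reversal KN equation, and by Tang, Hu, and Ling [15] for the time reversal NLS equation. Both results concern dispersive equations. To our knowledge, no bounded localized multi-soliton solution of (ST) or (T) with non-real $a$ has been given. Here we construct such solutions.

In Section 2 we derive the $N$-soliton formula of [2] in the normalization we need. In Section 3 we determine exactly when it satisfies (ST) or (T). Section 4 contains the main results, which hold for all real $\beta$: the boundedness criterion (Theorem 4.1), existence for every $N$ for (ST) (Theorem 4.5), and the parity theorem for (T) (Theorem 4.6).

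## 2. Hirota bilinear method

Put $\kappa=i/a$. By *data* $(P,b)$ we mean a set $P$ of $2N$ distinct nonzero complex numbers with nonzero complex weights $b_p$, $p\in P$. Let $w_p=e^{px+\kappa p^2t}$ and

$$
\tau_m^\nu=\sum_{I\subset P,\ |I|=m}\ \prod_{p\in I}\frac{p^\nu b_pw_p}{\prod_{p'\in P\setminus I}(p-p')},\qquad \nu=0,1.\tag{2}
$$

For fixed $t$ and $0\le m\le 2N$, this entire function of $x$ is not identically zero. Indeed, in a generic direction of the complex $x$-plane one term dominates all the others.

Set $f=\tau_N^0$, $s=\tau_N^1$, $g=\tau_{N+1}^0$, $h=-\tau_{N-1}^1$. The *$N$-soliton solution* with these data is

$$
q=\frac gf\,e^{4\beta U},\qquad r=2i\,\frac hs\,e^{-4\beta U},\qquad U=\log\frac sf+\text{const}.\tag{3}
$$

Multiplying all weights by $\mu$ replaces $(q,r)$ by $(\mu q,r/\mu)$. The constant in $U$ can therefore be absorbed in the weights, and we take $U(0,0)=0$ whenever $fs\neq0$ at the origin. For $N=1,2$ and $P=\{k_j,-l_j\}$, formula (3) gives the solutions of [6] after renaming constants.

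**Lemma 2.1.** *With $\mathcal B=D_t-\kappa D_x^2$, where $D$ is the Hirota operator [16],*

$$
\mathcal B\{g\cdot f\}=\mathcal B\{g\cdot s\}=\mathcal B\{s\cdot h\}=\mathcal B\{s\cdot f\}=0,\qquad D_x\{s\cdot f\}=gh.\tag{4}
$$

*Proof.* Let $u_p=b_p/\prod_{p'\ne p}(p-p')$, and let $\Delta(I)$ be the Vandermonde product of $I$. Then

$$
H_m^\nu:=\sum_{|I|=m}\Delta(I)^2\prod_{p\in I}p^\nu u_pw_p=(-1)^{m(m-1)/2}\tau_m^\nu .\tag{5}
$$

In a product of two such sums, write the two subsets as $C\cup A$ and $C\cup B$, with $A,B,C$ disjoint. Collect the terms with given $C$ and $X=A\cup B$. Their Vandermonde factors equal $V=\Delta(A)^2\Delta(B)^2$ times a common factor. The operators $D_x$ and $D_t$ multiply them by $\delta_1$ and $\kappa\delta_2$, where $\delta_j=\sum_Ap^j-\sum_Bp^j$.

Write $\pi_A=\prod_Ap$. It suffices to show that the following symmetric polynomials in the variables $X$ vanish:

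$$
E_1=\sum_{|A|=n+1,\,|B|=n}V\pi_B^\nu(\delta_2-\delta_1^2),\qquad
E_2=\sum_{|A|=|B|=n}V\pi_A(\delta_2-\delta_1^2),
$$

$$
E_3=\sum_{|A|=|B|=n}V\pi_A\delta_1-\sum_{|A|=n+1,\,|B|=n-1}V\pi_B .
$$

Here $E_1$ gives the first two identities, and also the third after replacing $u_p$ by $pu_p$. The polynomials $E_2,E_3$ give the last two.

Directly, $E_1=0$ for $n=0$ and $E_2=E_3=0$ for $n\le1$. If two variables coincide, only the splittings that separate them contribute, and each $E_j$ becomes a multiple of the same polynomial with $n-1$ in place of $n$. By induction $E_j$ vanishes there. Being symmetric, it is divisible by $\Delta(X)^2$.

For $n\ge1$ we have $\deg E_1\le2n^2+n+2<4n^2+2n$. For $n\ge2$ we have $\deg E_2,\deg E_3\le 2n^2-n+2<4n^2-2n$. In each case the last number is $\deg\Delta(X)^2$, so $E_j=0$. ∎

**Proposition 2.2** (cf. [2]). *The pair (3) solves (1) wherever $fs\ne0$.*

*Proof.* Let $y=g/f$, $z=h/s$, and let a dot denote $\kappa^{-1}\partial_t$. The equation $\mathcal B\{F\cdot G\}=0$ says that $\phi=F/G$ satisfies $\dot\phi=\phi_{xx}+2(\log G)_{xx}\phi$.

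The last identity in (4) gives $U_x$. Comparing the equations for $g/f=y$ and $g/s=ye^{-U}\cdot\text{const}$ gives $\dot U$. The equation for $s/f$ then gives $(\log f)_{xx}$. The results are

$$
U_x=yz,\qquad \dot U=zy_x-yz_x-y^2z^2,\qquad(\log f)_{xx}=-yz_x-y^2z^2.\tag{6}
$$

Hence

$$
\dot y=y_{xx}-2y^2z_x-2y^3z^2,\qquad-\dot z=z_{xx}+2z^2y_x-2y^2z^3 .
$$

Put $c=4\beta$, $Y=ye^{cU}$, $Z=ze^{-cU}$. Then

$$
U_x=YZ,\qquad\dot U=ZY_x-YZ_x-(2c+1)Y^2Z^2,\tag{7}
$$

and substitution yields

$$
\begin{aligned}
\dot Y&=Y_{xx}-2(c+1)Y^2Z_x-2cYZY_x-(c+1)(c+2)Y^3Z^2,\\
-\dot Z&=Z_{xx}+2(c+1)Z^2Y_x+2cYZZ_x-(c+1)(c+2)Y^2Z^3 .
\end{aligned}
$$

This is (1) for $q=Y$, $r=2iZ$. ∎

**Lemma 2.3.** *For given $N$, if $fs\ne0$ at the origin, then $(q,r)$ near the origin determines $(P,b)$.*

*Proof.* By (7) the pair determines $U$, hence $y$ and $z$, and by (6) also $(\log f)_{xx}$. The Cauchy-Binet formula gives $H_m^0=\det(\partial_x^{j+k}\varphi)_{0\le j,k<m}$ with $\varphi=\sum u_pw_p$.

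Put $y_m=H^0_{m+1}/H^0_m$ and $V_m=(\log H_m^0)_{xx}$. Jacobi's determinant identity gives the Toda molecule equation $V_m=H^0_{m+1}H^0_{m-1}/(H_m^0)^2$ [16]. Thus

$$y_{m-1}=y_m/V_m,\qquad V_{m-1}=V_m-(\log y_{m-1})_{xx}.$$

Starting from $y_N=(-1)^Ny$ and $V_N=(\log f)_{xx}$, we recover $y_0=\varphi$, which determines the data. ∎

## 3. Reductions

A translation removes real shifts [17], [18]. We therefore set $x_0=t_0=0$. To restore the shifts in any formula below, replace $(x,t)$ by $(x-\frac{x_0}2,t-\frac{t_0}2)$. Write $\sigma p=-\bar p$.

**Proposition 3.1.** *Let $fs\ne0$ at the origin. The solution (3) satisfies (ST) near the origin if and only if*

$$\rho\,p\,b_p^2=2i\quad\text{for all }p\in P.\tag{8}$$

*For imaginary $a$, it satisfies (T) near the origin if and only if*

$$\sigma P=P,\qquad\rho\,p\,b_p\,\overline{b_{\sigma p}}=-2i\quad\text{for all }p\in P.\tag{9}$$

*If $fs$ has no real zeros, the reduction then holds on all of $\mathbb R^2$.*

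*Proof.* Let $b_p^*=1/(pb_p)$ and $F^\vee(x,t)=F(-x,-t)$. Passing to complementary subsets in (2) gives

$$
\tau_m^\nu[b]=(-1)^m\Big(\prod_{p\in P}p^\nu b_pw_p\Big)\,\tau_{2N-m}^{1-\nu}[b^*]^\vee.\tag{10}
$$

Thus $y[b]=z[b^*]^\vee$, $z[b]=y[b^*]^\vee$ and $U[b]=-U[b^*]^\vee$. It follows that $(r^\vee/\rho,\rho q^\vee)$ is the solution with data $(P,2ib^*/\rho)$. Condition (ST) says that this pair equals $(q,r)$, which by Lemma 2.3 is (8).

For imaginary $a$, the number $\kappa$ is real. Define weights on $\sigma P$ by $\tilde b_{\sigma p}=\bar b_p$. Then

$$
\overline{\tau_m^\nu[b](x,-t)}=(-1)^{m(\nu+1)}\tau_m^\nu[\tilde b]^\vee(x,t).\tag{11}
$$

By (10) and (11), the pair $(\bar r(x,-t)/\rho,\ \rho\bar q(x,-t))$ is the solution with data $(\sigma P,-2i\tilde b^*/\rho)$. Lemma 2.3 now gives (9). The last assertion follows by analyticity. ∎

## 4. Bounded soliton solutions of the shifted nonlocal equations

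From now on $a\notin\mathbb R$, that is, $\operatorname{Re}\kappa\ne0$. The moduli $|q|$ and $|r|$ do not depend on the branch of $U$. We call (3) *bounded* if both are bounded on $\{fs\ne0\}\subset\mathbb R^2$. Put

$$L_p=\log|w_p|,\qquad M=\prod_{p\in P}(1+|w_p|).$$

Each $L_p$ is a real linear form in $(x,t)$. Every $\tau_m^\nu$, and each of its derivatives, is $O(M)$.

### 4.1 Bounded solutions of the coupled system

**Theorem 4.1.** *The solution (3) is bounded if and only if, for some $c>0$,*

$$|f|\ge cM\quad\text{and}\quad|s|\ge cM\qquad\text{on }\mathbb R^2.\tag{12}$$

*In particular, boundedness does not depend on $\beta$. A bounded solution is smooth on $\mathbb R^2$ and has the following properties.*

*(i) Every $p\in P$ has $\operatorname{Re}p\ne0$. Hence $\kappa p^2+v_pp=i\omega_p$ defines a real velocity $v_p$ and a real frequency $\omega_p$, and $w_p=e^{p(x-v_pt)+i\omega_pt}$.*

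*(ii) For each $v$, the two sets $P_v^\pm=\{p: v_p=v,\ \pm\operatorname{Re}p>0\}$ have the same cardinality $n_v$, and $\sum_{P_v^+}\omega_p=\sum_{P_v^-}\omega_p$.*

*(iii) $|q|+|r|\le C\sum_pe^{-|\operatorname{Re}p|\,|x-v_pt|}$.*

*Proof.* Under (12), the functions $y$, $z$ and $\operatorname{Re}U$ are bounded, and $U$ has a smooth branch on $\mathbb R^2$. So the solution is smooth and bounded. Conversely, suppose that it is bounded.

*Step 1: there are no real zeros.* Fix $t$. Since $yz=qr/2i$ is bounded, (6) shows that the meromorphic function $s/f$ of $x$ has no real zeros or poles. Hence $y$ and $z$ are locally bounded and have no real poles. By (6), neither has $(\log f)_{xx}$. Thus $f$, and therefore $s$, has no real zeros.

This argument uses only that $f,s,g,h$ are entire in $x$, that $fs\not\equiv0$, the first and third identities in (6), and the bounds on $|q|$ and $|r|$.

*Step 2: exactly $N$ of the forms $L_p$ are positive at a generic point.* If $p=i\mu$ is imaginary, then $L_p=-\mu^2(\operatorname{Re}\kappa)t$. So no $L_p$ vanishes identically. For given $\operatorname{Re}p$, the quantity $\operatorname{Re}(\kappa p^2)$ has degree two in $\operatorname{Im}p$. So at most two points of $P$ have the same form.

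Choose $\mathbf e\in\mathbb R^2$ at which distinct forms have distinct nonzero values and the exponents $px+\kappa p^2t$ are distinct. This excludes finitely many lines. Order the $2N$ values $L_p(\mathbf e)$ as $\ell_1\ge\dots\ge\ell_{2N}$. As $\lambda\to+\infty$,

$$\tau_m^\nu(\lambda\mathbf e)=e^{\lambda(\ell_1+\dots+\ell_m)}\big(A_m^\nu(\lambda)+o(1)\big),$$

where $A_m^\nu$ is a nonzero trigonometric sum with one or two terms.

The product of the four sums belonging to $f,s,g,h$ is a nonzero trigonometric sum, so it does not tend to zero. Along some sequence $\lambda\to\infty$, all four therefore stay away from zero. There $|q|\asymp e^{\lambda\ell_{N+1}}$ and $|r|\asymp e^{-\lambda\ell_N}$. Boundedness gives $\ell_{N+1}<0<\ell_N$.

Consequently, on crossing any line through the origin, as many forms become positive as become negative. The forms vanishing on $t=0$ come from imaginary $p$, and all have the same sign for $t>0$. Hence there are none, which proves (i). Now $L_p=(\operatorname{Re}p)(x-v_pt)$, and crossing the line $x=vt$ gives $|P_v^+|=|P_v^-|$.

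*Step 3: the uniform bound.* Suppose that $\min(|f|,|s|)/M\to0$ along a sequence $(x_n,t_n)$. Pass to a subsequence along which every $w_p$ converges in the Riemann sphere. Let $R$ be the set of $p$ with limit $\infty$, and $K$ the set with finite nonzero limit. By Step 2, $|R|\le N\le|R|+|K|$.

The entire functions
$$\tau_m^\nu(x_n+x,t_n)\Big/\prod_{p\in R}w_p(x_n,t_n)$$
converge locally uniformly. The limits are exponential sums, with nonzero coefficients, over the $m$-element sets $I$ with $R\subset I\subset R\cup K$. For $m=N$ they are not identically zero, by the argument following (2). The identities and bounds used in Step 1 pass to the limit. So the limits of $f$ and $s$ do not vanish at $x=0$.

On the other hand, $M/\prod_R|w_p|$ has a finite positive limit along the sequence. This is a contradiction, and (12) follows.

*Step 4: localization and frequencies.* Off the lines $x=v_pt$, let $I_+=\{p:L_p>0\}$. Then $|I_+|=N$, and for every $I\subset P$,

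$$\prod_{p\in I}|w_p|=\exp\Big(-\sum_{p\in I\triangle I_+}|L_p|\Big)\prod_{p\in I_+}|w_p|.\tag{13}$$

A set of size $N\pm1$ differs from $I_+$. So (12) and (13) give (iii).

Fix $v$ and a large $X_0$. By (13), on each of the lines $x=vt\pm X_0$ and for large $t$, the function $f$ equals its dominant term times a factor within $\frac12$ of $1$. The two dominant index sets differ by exchanging $P_v^-$ for $P_v^+$. For a continuous logarithm we obtain

$$\log f(vt+X_0,t)-\log f(vt-X_0,t)=it\Big(\sum_{P_v^+}\omega_p-\sum_{P_v^-}\omega_p\Big)+O(1).$$

The left side is bounded, because (12) bounds $f_x/f$. This completes (ii). ∎

**Remark 4.2.** If $a$ is imaginary and $P\subset\mathbb R$, the $2N$ velocities $v_p=-\kappa p$ are distinct, so (ii) fails. This covers all the examples with imaginary $a$ in [6].

We say that a bounded solution has *$N$ distinct velocities* if $n_v\le1$ for all $v$. By (ii), $P$ then consists of $N$ pairs $k_j,-l_j$ with $\operatorname{Re}k_j,\operatorname{Re}l_j>0$. Each pair consists of the two roots of

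$$\kappa p^2+v_jp=i\omega_j,\qquad v_j\in\mathbb R,\quad\omega_j\in\mathbb R\setminus\{0\}.\tag{14}$$

**Proposition 4.3.** *Let a bounded solution have $N$ distinct velocities, and put*

$$K_j(p)=\prod_{n\ne j}\Big(\frac{p-k_n}{p+l_n}\Big)^{\operatorname{sgn}(v_j-v_n)}.$$

*As $t\to\pm\infty$ with $x-v_jt$ bounded, it differs by $o(1)$ from a bounded one-soliton solution with points $k_j,-l_j$ and weights $c_j^\pm b_pK_j(p)^{\pm1}$, where $c_j^\pm\ne0$ are constants.*

*Proof.* Let $R$ and $R'$ be the sets on which $|w_p|\to\infty$ and $|w_p|\to0$, respectively. Both have $N-1$ elements. Keeping the sets $I=R\cup J$ with $J\subset\{k_j,-l_j\}$ in (2) gives

$$\tau^\nu_{N-1+m}=C_\nu\Big(\prod_Rw_p\Big)\big(\hat\tau_m^\nu+o(1)\big),\qquad m=0,1,2.$$

Here $C_\nu\ne0$ is constant, and $\hat\tau$ is built from the pair $k_j,-l_j$ with weights

$$b_p\prod_{p'\in R}(p'-p)\Big/\prod_{p'\in R'}(p-p')=(-1)^{N-1}b_pK_j(p)^{\pm1}.$$

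The bound (12) passes to $\hat\tau_1^\nu$. The quotient $s/f$ converges locally uniformly to a nonvanishing function of $x-v_jt$, so its continuous logarithm converges too. The resulting constant in $U$ is absorbed in $c_j^\pm$. ∎

Thus each soliton keeps its velocity and frequency through the collisions. Its profile is multiplied by a constant and translated by an amount that is in general complex.

The next lemma combines bounded solutions whose wave numbers have very different sizes. For data $(B,b)$ and $\Lambda>0$, give the set $\Lambda B$ the weights $b_{\Lambda p}=\Lambda^{-1/2}b_p$. Conditions (8) and (9) are preserved by this dilation and by disjoint unions.

**Lemma 4.4.** *If the data on $A$ and on $B$ satisfy (12), then so do the data on $A\cup\Lambda B$ for all large $\Lambda$. The threshold for $\Lambda$ is uniform when the data on $B$ range over a compact set with a common constant in (12).*

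*Proof.* Let $|A|=2N_1$, $|B|=2N_2$ and $N=N_1+N_2$. Evaluate all functions belonging to $B$ at $(\Lambda x,\Lambda^2t)$. Then $M=M_AM_B$.

A term of $\tau_N^\nu$ is indexed by $I\cup\Lambda J$, where $I\subset A$, $J\subset B$, $|I|=N_1+j$ and $|J|=N_2-j$. It is the product of the term $I$ of $\tau_{N_1+j}^\nu[A]$, the term $J$ of $\tau_{N_2-j}^\nu[B]$, and the constant

$$
\Lambda^{(\nu-\frac12)(N_2-j)-(N_2^2-j^2)}\prod_{p\in I,\ p'\in B\setminus J}\frac1{p-\Lambda p'}\ \prod_{p\in J,\ p'\in A\setminus I}\frac1{\Lambda p-p'}.
$$

The two products have $2N_1N_2+2j^2$ factors in all. So the constant is $O(\Lambda^{e_\nu-j^2-(\nu-\frac12)j})$, where $e_\nu=(\nu-\frac12)N_2-N_2^2-2N_1N_2$.

For $j\ne0$ this is $O(\Lambda^{e_\nu-1/2})$. For $j=0$ the constant is $\Gamma\Lambda^{e_\nu}(1+O(\Lambda^{-1}))$, where $\Gamma=(-1)^{N_1N_2}\prod_{p\in B}p^{-N_1}$ does not depend on $I$ or $J$. Therefore, uniformly on $\mathbb R^2$,

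$$\tau_N^\nu=\Gamma\Lambda^{e_\nu}\Big(\tau_{N_1}^\nu[A]\,\tau_{N_2}^\nu[B]+O(\Lambda^{-1/2})M\Big).$$

The first term in the parentheses has modulus at least $c_Ac_BM$, which gives (12) for large $\Lambda$. All the implied constants are uniform on compact sets of data. ∎

### 4.2 The space-time reversal equation

**Theorem 4.5.** *Let $a\notin\mathbb R$, $\beta\in\mathbb R$ and $\rho\in\mathbb R\setminus\{0\}$.*

*(a) The bounded one-soliton solutions satisfying (ST) are exactly the following. The points $k,-l$ are the roots of (14), for any real $v$ and $\omega\ne0$. The weights satisfy (8), and $\chi=b_k/b_{-l}$ is not of the form $e^{(k+l)X}$ with $X\in\mathbb R$. For every such $(v,\omega)$, at least one of the two values of $\chi$ allowed by (8) has this property.*

*(b) Let $N\ge1$ and let $v_1,\dots,v_N$ be arbitrary real numbers. Choose real $\omega_1,\dots,\omega_N$ successively, each of sufficiently large modulus. Let $P$ consist of the roots of (14), and choose any weights satisfying (8). Then (3) is a smooth, bounded, exponentially localized $N$-soliton solution satisfying (ST), with velocities $v_1,\dots,v_N$.*

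*Proof.* (a) By Theorem 4.1 and Proposition 3.1, conditions (14) and (8) are necessary.

For $\omega\ne0$, equation (14) has no root on the imaginary axis, because $\operatorname{Re}\kappa\ne0$. At $v=0$ its roots are negatives of each other. By continuity, for every $v$ they can be labelled $k,-l$ with $\operatorname{Re}k,\operatorname{Re}l>0$.

Put $d=k+l$ and $X=x-vt$. Condition (8) gives $\chi^2=-l/k$, so

$$f=\frac{b_{-l}w_{-l}}d\,(\chi e^{dX}-1),\qquad s=-\frac{l\,b_{-l}w_{-l}}d\,(\chi^{-1}e^{dX}-1).$$

One of $|w_k|,|w_{-l}|$ is at least $1$ and the other is at most $1$. Hence $M$ lies between their maximum and four times their maximum. So (12) is equivalent to

$$\inf_{X\in\mathbb R}\frac{|\chi^{\pm1}e^{dX}-1|}{\max(1,|e^{dX}|)}>0\quad\text{for both signs}.\tag{15}$$

Since $\operatorname{Re}d>0$, this holds exactly when $\chi$ is not on the curve $e^{dX}$. That curve has only one point of each modulus, so it cannot contain both $\chi$ and $-\chi$.

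(b) Put $\Lambda=|\omega_j|^{1/2}$. The $j$-th pair is $\Lambda B$, where $B$ consists of the roots of $\kappa p^2+(v_j/\Lambda)p=i\operatorname{sgn}\omega_j$.

At $v_j/\Lambda=0$ we have $\chi=\pm i$, and (15) holds for both values. The infima in (15) are continuous in $(\chi,d)$ for $\chi\neq0$ and $\operatorname{Re}d>0$. So for large $\Lambda$ the data on $B$ lie in a compact set and satisfy (12) with a common constant.

Dilation preserves (12), which settles $N=1$. Lemma 4.4 adds the other pairs one at a time. Theorem 4.1 and Proposition 3.1 complete the proof. ∎

**Example 1.** Take $a=i$, $\rho=1$, $v=0$ and $\omega=2$. Then $k=l=1+i$, and we may choose $b_k=\sqrt k$, $b_{-k}=i\sqrt k$. We obtain

$$q(x,t)=\frac{2ik^{3/2}e^{2it}}{e^{kx}-ie^{-kx}}\exp\Big(-8i\beta k\int_0^x\operatorname{sech}(2k\xi)\,d\xi\Big).$$

For the GI equation this is a standing pulse with $|q|^2=4\sqrt2/(\cosh2x-\sin2x)$.

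### 4.3 The complex time reversal equation

**Theorem 4.6.** *Let $a\ne0$ be imaginary, $\beta\in\mathbb R$ and $\rho\in\mathbb R\setminus\{0\}$. A bounded $N$-soliton solution with $N$ distinct velocities satisfying (T) exists if and only if $N$ is even.*

*Moreover, every bounded $N$-soliton solution satisfying (T) has $n_v=n_{-v}$, $n_0\ne1$ and $\sum_{P_0^+}\omega_p=0$. In particular, no one-soliton solution is bounded.*

*Proof. Necessity.* By Proposition 3.1, $\sigma P=P$. Since $\kappa$ is real, $\sigma$ reverses the signs of $\operatorname{Re}p$, $v_p$ and $\omega_p$. Thus $\sigma P_v^+=P_{-v}^-$. Theorem 4.1(ii) now gives $n_v=n_{-v}$ and $\sum_{P_0^+}\omega_p=0$.

On $P_0^+$ we have $i\omega_p=\kappa p^2\ne0$, so $n_0\ne1$. If all $n_v\le1$, then $n_0=0$ and $N$ is even.

*Existence.* It suffices to construct one example with $N=2$ and velocities $\pm v\ne0$. Lemma 4.4 then adjoins dilated copies of it, with velocities $\pm\Lambda v$, and preserves (9).

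Replacing $\kappa t$ by $t$, we may take $\kappa=1$. Replacing $P$ by $-P$ with the same weights reflects $x$ in (12) and changes the sign of $\rho$ in (9). So we may also take $\rho>0$.

For small $\varepsilon>0$ put

$$\lambda=1+\varepsilon^2,\quad v=1-\varepsilon^2,\quad\alpha=\arctan\varepsilon,\quad\delta=4\varepsilon^2/\lambda^2,\quad L=\log(1/\varepsilon),$$

and choose

$$p_1=\varepsilon^2+i\varepsilon,\quad p_2=1-i\varepsilon,\quad p_3=\sigma p_1,\quad p_4=\sigma p_2,$$

$$b_4=\Big(\frac2{\rho|p_4|}\Big)^{1/2},\quad b_1=\varepsilon^{-1/2}e^{i(\pi/4+\alpha)}b_4,\quad b_2=-ie^{i\alpha}b_4,\quad b_3=-e^{-i\alpha}b_1.$$

These data satisfy (9). The forms $L_p$ are, in order,

$$\varepsilon^2(x-vt),\qquad x+vt,\qquad-\varepsilon^2(x+vt),\qquad-(x-vt).$$

So the velocities are $\pm v$, and $M\asymp|w_1w_2w_3w_4|^{1/2}e^{\lambda\max(|x|,v|t|)}$.

Under (9), formulas (10) and (11) give $|s(x,t)|=C\prod_p|w_p|\cdot|f(x,-t)|$ with $C>0$. Also $M(x,t)=\prod_p|w_p|\cdot M(x,-t)$. It therefore suffices to prove (12) for $f$.

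The denominators in (2) are

- $4\varepsilon^2(\lambda^2+4\varepsilon^2)$ for the index sets $\{1,2\}$ and $\{3,4\}$;
- $-4\varepsilon^2\lambda^2$ for $\{1,4\}$ and $\{2,3\}$;
- $\lambda^2(\lambda^2+4\varepsilon^2)$ for $\{1,3\}$ and $\{2,4\}$.

Introduce

$$\xi=\varepsilon^2x+2i\varepsilon^3t+\tfrac{i\alpha}2,\qquad\eta=x-2i\varepsilon t+i\big(\tfrac\pi4+\tfrac\alpha2\big),\qquad\zeta=\tfrac L2-\lambda vt+2i\varepsilon x.$$

With $B_j=b_jw_j$ we have $-B_1/B_3=e^{2\xi}$, $-B_2/B_4=e^{2\eta}$ and $B_1/B_4=e^{\xi+\eta+\zeta}$. Therefore $|f|=C'|w_1w_2w_3w_4|^{1/2}|\Phi|$ with $C'>0$, where $\Phi=\Phi_1+\Phi_2$ and

$$\Phi_1=\cosh(\xi+\eta)+(1+\delta)\cosh(\eta-\xi),\qquad\Phi_2=\delta\cosh\zeta.$$

We must show that, for each sufficiently small $\varepsilon$,

$$|\Phi|\ge c_\varepsilon e^{\lambda\max(|x|,v|t|)}\quad\text{with }c_\varepsilon>0.\tag{16}$$

Since $\Phi(-x,t)=\overline{\Phi(x,t)}$, let $x\ge0$. Put $D=\lambda(x-v|t|)$. Below, the implied constants are independent of $\varepsilon,x,t$. We always have

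$$|\Phi_1|\le3e^{\lambda x},\qquad|\Phi_2|\le4\varepsilon^{3/2}e^{\lambda v|t|}.$$

*Region 1: $D\le-3L$.* Here $\lambda v|t|\ge3L$, so

$$|\Phi_2|\ge\delta\sinh|\operatorname{Re}\zeta|\ge\tfrac12\varepsilon^{5/2}e^{\lambda v|t|}.$$

Since $|\Phi_1|\le3\varepsilon^3e^{\lambda v|t|}$, the bound (16) holds.

*Region 2: $D\ge-3L$ and $x\le4L$.* This region is compact, and $|t|=O(L)$ on it. The imaginary parts of $\xi+\eta$ and $\eta-\xi$ are $\frac\pi4+O(\varepsilon L)$, and that of $\zeta$ is $O(\varepsilon L)$. For real $A,B$ we have $\operatorname{Re}\cosh(A+iB)=\cosh A\cos B$. So all three terms of $\Phi$ have positive real part, and (16) follows by compactness.

*Region 3: $D\ge-3L$ and $x\ge4L$.* Here $|t|\le4x$ and $|e^{-2\eta}|\le\varepsilon^8$. Moreover,

$$|e^{-2\xi}-e^{-2\varepsilon^2x}|\le e^{-2\varepsilon^2x}(\alpha+16\varepsilon^3x)=O(\varepsilon).$$

Hence $\Phi_1=\frac12e^{\xi+\eta}\big(1+e^{-2\varepsilon^2x}+O(\varepsilon)\big)$, and so

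$$|\Phi_1|\ge\tfrac13e^{\lambda x},\qquad\arg\Phi_1=\tfrac\pi4-2\varepsilon vt+O(\varepsilon).$$

If $D\ge0$, then $|\Phi_2|\le4\varepsilon^{3/2}e^{\lambda x}$, and (16) follows.

If $-3L\le D<0$, then $\lambda v|t|>4L$ and $x=v|t|+O(L)$. One exponential dominates in $\cosh\zeta$, and

$$\arg\Phi_2=-2\varepsilon x\operatorname{sgn}t+O(\varepsilon)=-2\varepsilon vt+O(\varepsilon L).$$

The angle between $\Phi_1$ and $\Phi_2$ is thus $\frac\pi4+O(\varepsilon L)<\frac\pi2$. Therefore $|\Phi|\ge|\Phi_1|\ge\frac13\varepsilon^3e^{\lambda v|t|}$.

This proves (16), and with it the theorem. ∎

**Remark 4.7.** Condition (12) survives small changes of the weights. In (9), the $N$ weights with $\operatorname{Re}p>0$ are free and determine the others. So each solution just constructed belongs to a family of bounded solutions with $N$ free complex parameters.

## 5. Conclusion

We characterized the bounded $N$-soliton solutions (3) of the Kundu type system for all real $\beta$ and all non-real $a$. The shifted nonlocal space-time reversal equation has such solutions for every $N$ and every list of velocities. The complex time reversal equation has none for $N=1$, and has solutions with $N$ distinct velocities exactly when $N$ is even. These consist of pairs of solitons moving in opposite directions.

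One case remains open. By Theorem 4.6, a bounded solution satisfying (T) with odd $N$ would have to contain a standing bound state with $n_0\ge3$ odd and frequencies summing to zero. We do not know whether this can occur. Solutions with repeated or zero wave numbers, and nonzero backgrounds, were not considered.
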